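\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand\inner[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Concavity in arbitrary Riemannian manifolds]{Concavity for elliptic and parabolic equations in arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
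We give a pointwise condition on a fully nonlinear degenerate elliptic operator on a Riemannian manifold which is necessary and sufficient for the elliptic and parabolic concavity principles. Neither the local symmetry nor the curvature sign assumed by Aryan and Law is required. For semilinear equations we determine exactly the manifolds on which the principle holds. They include all Einstein manifolds of nonnegative sectional curvature, and they include the Berger sphere $\Sph^3_\tau$ if and only if $\tau^2\le 16/13$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A concavity principle asserts that a solution of a PDE which looks concave from the boundary is concave throughout the domain. Beyond constant curvature, the most general such result that we know is due to Aryan and Law \cite{AL}. They consider solutions $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ of
\begin{equation}\label{eq:AL}
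f(|\nabla u|,-\nabla^2u)=b(\cdot,u,|\nabla u|)
\end{equation}
on a domain with geodesically convex closure, under the structural hypotheses
\begin{equation}\tag{AL}\label{H}
\begin{gathered}
f(\rho,W)\text{ is isotropic and convex in $W$, and non-decreasing in $\rho$ and in $W$;}\\
b(x,r,\rho)\text{ is concave in $(x,r)$, strictly decreasing in $r$, and non-increasing in $\rho$.}
\end{gathered}
\end{equation}
With $\gamma_{x,y}:[-1,1]\to\bar\Omega$ the minimizing geodesic from $x$ to $y$, their boundary condition is
\begin{equation}\label{eq:ALbdry}
Du_x(\dot\gamma_{x,y}(-1))>Du_y(\dot\gamma_{x,y}(1))\qquad\text{for all }x\in\del\Omega,\ y\in\bar\Omega\setminus\{x\}.
\end{equation}
They show that $u$ is concave if the manifold is locally symmetric, its sectional curvatures lie in $[0,A]$, and $\operatorname{diam}\Omega<\pi/\sqrt A$.

In this paper we treat general fully nonlinear operators on an arbitrary Riemannian manifold $\M$, and we find the exact condition, coupling the operator to the curvature, under which a concavity principle holds.

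A \emph{jet} is a quadruple $j=(x,r,p,W)$ with $x\in\M$, $r\in\R$, $p\in T_x\M$ and $W$ a symmetric endomorphism of $T_x\M$, which we also regard as a bilinear form. An \emph{elliptic operator} is a $C^2$ function $F$ of jets with $F_W\ge0$, and we write
\[
F[u]=F(x,u,\nabla u,-\nabla^2u).
\]
Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Given a jet $j$ and a unit vector $e\in T_x\M$, put
\begin{gather*}
R_e\xi=R(\xi,e)e,\qquad P\xi=R(e,\xi)p,\qquad Y(\xi)=(\nabla_eR)(e,\xi)\xi-(\nabla_\xi R)(\xi,e)e,\\
\cR(\xi,\xi)=2W(R_e\xi,\xi)+\inner{p}{Y(\xi)},\qquad
\hat F(s,D)=F\big(\exp_x(se),\,r+s\inner pe,\,p,\,W+D\big).
\end{gather*}
Here $\cR$ and $D$ are symmetric, and $p$ and $W+D$ are moved by parallel transport. We say that $F$ satisfies \eqref{C} if
\begin{equation}\tag{C}\label{C}
\Q_F:=\frac{d^2}{ds^2}\Big|_{s=0}\hat F(s,sS)+\inner{F_p}{R_ep}+\tr(F_W\cR)+2\tr(F_WN^*W^{-1}N)\ge0,\qquad N=S+P,
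\end{equation}
whenever $W\ge0$, $\ker W=\R e$, and $S$ is symmetric with $Se=-R_ep$. The last constraint says that $N$ maps into $e^\perp$, and $W^{-1}$ always denotes the inverse of $W$ on its range.

A function is \emph{concave} if it is concave along every geodesic in its domain. An open set $\Omega\subset\M$ is \emph{admissible} if it carries a smooth function $\chi$ with $\nabla^2\chi<0$. Small balls are admissible. In nonnegative sectional curvature, so is every relatively compact domain with smooth strictly convex boundary (\cite{Esch}, see also \cite[Lemma 2.1]{PSUZ}). Our boundary condition is
\begin{equation}\tag{B}\label{B}
\text{some concave function $\phi\ge u$ on $\Omega$ coincides with $u$ outside a compact set $\Sigma\subset\Omega$.}
\end{equation}
Every concave function satisfies \eqref{B}. On a convex domain in $\R^n$, it says that the tangent planes at points outside a compact set lie above the graph. See also Lemma \ref{lem:bdry}.

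\begin{theorem}[Elliptic concavity principle]\label{thm:elliptic}
Let $F$ be an elliptic operator on a Riemannian manifold $\M$.
\begin{enumerate}
\item Suppose $F$ satisfies \eqref{C} and is strictly increasing in $r$. Let $\Omega$ be admissible and let $u\in C^2(\Omega)$ solve $F[u]=h$, where $h$ is concave. If $u$ satisfies \eqref{B}, then $u$ is concave.
\item Suppose \eqref{C} fails at a point $x$. Then for every small ball $\Omega$ centered at $x$ and every large $\lambda$, there is a non-concave $u\in C^\infty(\bar\Omega)$ which satisfies both \eqref{B} and \eqref{eq:ALbdry} and solves $F[u]+\lambda u=h$ with $h$ concave.
\end{enumerate}
\end{theorem}

Adding $\lambda r$ to $F$ does not change $\Q_F$. Hence, for $F$ non-decreasing in $r$, the principle holds for all the operators $F+\lambda r$ with $\lambda>0$ if and only if \eqref{C} holds.

\begin{theorem}[Parabolic concavity principle]\label{thm:parabolic}
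Let $F$ be an elliptic operator satisfying \eqref{C} and let $\Omega$ be admissible. Suppose that $u,\del_tu,\nabla u,\nabla^2u$ are continuous on $\Omega\times[0,T]$ and
\[
\del_tu+F[u]=h,
\]
where each $h(\cdot,t)$ is concave. If $u(\cdot,0)$ is concave and each $u(\cdot,t)$ satisfies \eqref{B} with the same $\Sigma$, then each $u(\cdot,t)$ is concave. For every elliptic operator violating \eqref{C}, this statement is false.
\end{theorem}

For the Laplacian, \eqref{C} reduces to a condition on the metric.

\begin{theorem}[Semilinear equations]\label{thm:semilinear}
The following are equivalent.
\begin{enumerate}
\item For every admissible $\Omega\subset\M$ and every $b$ as in \eqref{H} such that $b(x,r,|p|)$ is $C^2$ over $\Omega$, each $C^2$ solution of $-\Delta u=b(\cdot,u,|\nabla u|)$ satisfying \eqref{B} is concave.
\item For every unit vector $e\in T_x\M$ there is a skew-symmetric endomorphism $\Theta$ of $T_x\M$ such that, for all $p\in T_x\M$ and $\zeta\perp e$,
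\begin{equation}\label{eq:Theta}
2(\nabla_e\Ric)(e,p)-(\nabla_p\Ric)(e,e)=4\sum_i\inner{R(e,e_i)\Theta e_i}{p},\qquad
|\Theta\zeta|^2\le\inner{R_e\zeta}{\zeta},
\end{equation}
where $(e_i)$ is an orthonormal basis.
\end{enumerate}
If (2) fails, then (1) has a counterexample on a small ball which also satisfies \eqref{eq:ALbdry}.
\end{theorem}

Let $\Sph^3_\tau$ be the unit $3$-sphere with the lengths of the Hopf fibers multiplied by $\tau>0$. It has positive curvature for $\tau^2<4/3$, and parallel Ricci tensor only for $\tau=1$.

\begin{corollary}\label{cor:examples}
The conditions of Theorem \ref{thm:semilinear}
\begin{enumerate}
\item hold if $\M$ has nonnegative sectional curvature and parallel Ricci tensor;
\item force nonnegative sectional curvature, $(\nabla_e\Ric)(e,e)=0$ for all $e$, and locally constant scalar curvature;
\item hold on $\Sph^3_\tau$ if and only if $\tau^2\le16/13$.
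\end{enumerate}
\end{corollary}

Thus local symmetry is not needed for the semilinear principle, but positive curvature is not enough. For instance, the theorem of \cite{AL} fails on every connected surface of non-constant curvature.

Our last result keeps the boundary condition \eqref{eq:ALbdry} and needs no smoothness of $f$ or $b$. Its first case is \cite[Theorem 1.1]{AL} without the diameter bound.

\begin{theorem}\label{thm:twopoint}
Let $\bar\Omega$ be compact, and suppose that any two of its points are joined by a unique minimizing geodesic of $\M$, which lies in $\bar\Omega$. Let $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfy \eqref{eq:AL} and \eqref{eq:ALbdry}, with $f,b$ as in \eqref{H}. Then $u$ is concave if either
\begin{enumerate}
\item $\M$ is locally symmetric with nonnegative sectional curvature, or
\item $\M$ is a normal homogeneous space and $f(\rho,W)=\tr W$.
\end{enumerate}
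\end{theorem}

\begin{remark}\label{rmk:AL}
Suppose $\nabla R=0$ and $R_e\ge0$, and let $F=f(|p|,W)-b(x,r,|p|)$ be $C^2$ and satisfy \eqref{H}. Then each of the four terms in \eqref{C} is nonnegative by itself. Indeed, $\hat F$ is convex, $F_p$ is a nonnegative multiple of $p$, and $\tr(F_W\cR)=2\tr(F_WWR_e)\ge0$ because $F_W$ commutes with $W$. On $\Sph^3_\tau$ with $\tau\neq1$ the third term takes negative values, and it is the fourth that compensates.
\end{remark}

\begin{remark}
We do not know whether \eqref{B} can be replaced by \eqref{eq:ALbdry} in Theorem \ref{thm:elliptic}(1), nor whether admissibility can be dropped. We also do not decide whether a manifold on which \eqref{C} holds for every smooth pair $f,b$ in \eqref{H} must be locally symmetric.
\end{remark}

\subsection{Background}
In $\R^n$, the two-point maximum principle goes back to Korevaar \cite{Kor} and Kennington \cite{Ken}. Alvarez, Lasry and Lions \cite{ALL} showed instead that the convex envelope of a supersolution is a supersolution. In flat space, \eqref{C} is their condition that $F$ be convex in $(x,r,W^{-1})$, restricted to degenerate $W$. Necessary and sufficient conditions for parabolic equations in $\R^n$ to preserve convexity were found by Janson and Tysk \cite{JT} and by Lions and Musiela \cite{LM}.

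Langford and Scheuer \cite{LS} carried the two-point method to the sphere, and \cite{AL} carried it to locally symmetric spaces. For the linear heat equation, it is classical that parallel Ricci curvature and nonnegative sectional curvature allow the tensor maximum principle to be applied to the Hessian; compare \cite{Ham}. The term $N^*W^{-1}N$ is familiar from refinements of that principle \cite{And} and from constant rank theorems \cite{BG}. Xia \cite{Xia} recently used the fact that curvature prevents this term from vanishing, in order to prove log-concavity of the first eigenfunction of $1$-convex domains in $\mathbb{CP}^2$. Such arguments differentiate the equation twice, and in the elliptic case they need a deformation to a solution already known to be concave. Ours needs neither. For the first eigenfunction in variable curvature, see also the positive results on surfaces in \cite{KNTW} and the counterexamples on locally symmetric spaces in \cite{Hsu}.

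\subsection{Proof sketch}
The argument of \cite{LS,AL} rests on the vanishing of certain second derivatives of the midpoint map, which fails when $\nabla R\ne0$. Following the strategy of \cite{ALL}, we show that the concave envelope of $u$ is a subsolution. On a manifold, however, the envelope is not given by a single convex combination of values of $u$. We approximate it by a dynamic programming equation, in the spirit of \cite{Ob,BR}, with a cost that forces optimal geodesics to be short. Each upper jet of the approximation then either touches $u$ or splits into two nearby jets. We prove that, after a small perturbation, $F$ does not decrease on average under splitting. This bounds $F$ on the envelope by its values on $u$.

\subsection{Organization}
In \S\ref{sec:prelim} we expand Jacobi fields along short geodesics and study \eqref{C}. Theorems \ref{thm:elliptic} and \ref{thm:parabolic} are proved in \S\ref{sec:proofs}. The remaining results, and a way to verify \eqref{B}, are in \S\ref{sec:examples}.

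\section{Jacobi fields and the structure condition}\label{sec:prelim}

\subsection{Setup and spatial derivatives of Jacobi fields}\label{subsec:setup}
Fix $z\in\M$ and a unit vector $e\in T_z\M$, and identify the tangent spaces along $s\mapsto\exp_z(se)$ by parallel transport. For $\xi,\zeta\in T_z\M$ consider the family of geodesics
\[
c(\tau,s)=\exp_{\exp_z(\tau\xi)}\big(s(e+\tau\zeta)\big),
\]
where $e+\tau\zeta$ is transported along $\tau\mapsto\exp_z(\tau\xi)$. Let $J=\del_\tau c$ and $K=\nabla_\tau\del_\tau c$ at $\tau=0$. All error terms below are uniform for $z$ in a compact set.

\begin{lemma}\label{lem:JK}
For small $s$,
\begin{align*}
J(s)&=\xi+s\zeta-\tfrac{s^2}2R_e\xi+O\big(|s|^3(|\xi|+|\zeta|)\big),\\
K(s)&=sR(e,\xi)\xi+2s^2R(e,\xi)\zeta+\tfrac{s^2}2Y(\xi)+O\big(|s|^3(|\xi|^2+|\zeta|^2)\big).
\end{align*}
\end{lemma}
\begin{proof}
We have $\ddot J+R(J,e)e=0$, $J(0)=\xi$ and $\dot J(0)=\zeta$. Also $K(0)=0$ and $\dot K(0)=\nabla_\tau\nabla_\tau\del_sc+R(e,\xi)\xi=R(e,\xi)\xi$. Commuting derivatives gives
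\[
\ddot K=-\nabla_\tau\big(R(\del_\tau c,\del_sc)\del_sc\big)+R(e,J)\dot J+\nabla_s\big(R(e,J)J\big).
\]
Expanding and using the first Bianchi identity, we get
\[
\ddot K+R(K,e)e=4R(e,J)\dot J+(\nabla_eR)(e,J)J-(\nabla_JR)(J,e)e.
\]
(For $\nabla R=0$ this is the equation used in \cite{LS,AL}.) Taylor's formula finishes the proof.
\end{proof}

Given a small length $\ell>0$ and weights $m_0,m_1>0$ with $m_0+m_1=1$, we set
\[
s_0=-m_1\ell,\qquad s_1=m_0\ell,\qquad q=m_0m_1\ell^2,\qquad x_i=\exp_z(s_ie),\qquad J_i=J(s_i),
\]
and we write $\E[a_i]=m_0a_0+m_1a_1$. Then $\E[s_i]=0$ and $\E[s_i^2]=q$, and $q=m_i\ell|s_i|$ for each $i$. Lemma \ref{lem:JK} gives
\[
\E[J_i]=\xi+O(q|\xi|+q\ell|\zeta|),\qquad J_1-J_0=\ell\zeta+O(\ell^2|\xi|+\ell^3|\zeta|).
\]
Hence $J_0,J_1$ can be prescribed freely, and there are linear maps $A_i$ such that
\begin{equation}\label{eq:Ai}
|\xi|+\ell|\zeta|\le C(|J_0|+|J_1|),\qquad \xi=\E[A_iJ_i],\qquad A_i=I+O(\ell|s_i|).
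\end{equation}
The constants do not depend on the weights.

\subsection{The meaning of the condition}
The next lemma shows that \eqref{C} asks $F[\varphi]$ to be convex in the flat direction of a concave function $\varphi$.

\begin{lemma}\label{lem:meaning}
Let $j=(z,r,p,W)$, $e$ and $S$ be as in \eqref{C}. Let $\varphi$ be a smooth function with jet $j$ such that the tensor $W=-\nabla^2\varphi$ has $\nabla_eW=S$ at $z$, and let $\mu$ be the least eigenvalue of this tensor. Then at $z$ we have $\mu=0$, $d\mu=0$, and
\[
\nabla^2(F[\varphi])(e,e)=\Q_F+\tr(F_W\nabla^2\mu).
\]
Moreover, such a $\varphi$ exists with any prescribed value of $\nabla^2\mu(z)$.
\end{lemma}
\begin{proof}
Let $H(\xi,\xi)=(\nabla^2_{\xi\xi}W)(e,e)$. We compute $-\del_\tau^2\del_s^2(\varphi\circ c)$ at the origin in both orders. Using Lemma \ref{lem:JK} and $We=0$, we find
\[
H(\xi,\xi)+4(\nabla_\xi W)(e,\zeta)+2W(\zeta,\zeta)=(\nabla^2_{ee}W-\cR)(\xi,\xi)+4\inner{N\xi}{\zeta}+2W(\zeta,\zeta).
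\]
Thus $(\nabla_\xi W)e=N\xi$ and $\nabla^2_{ee}W=H+\cR$. The eigenvalue $\mu$ is simple, so $d\mu(\xi)=\inner{N\xi}e=0$ and $\nabla^2\mu=H-2N^*W^{-1}N$. Along $\exp_z(se)$, the jet of $\varphi$ satisfies $\ddot r=0$, $\dot p=0$ and $\ddot p=-Se=R_ep$ at $s=0$. The formula now follows from the chain rule.

In normal coordinates, a homogeneous cubic polynomial can be added to $\varphi$ so as to change $\nabla_eW(z)$ by any symmetric form. A homogeneous quartic then does the same for $H$ without changing $S$.
\end{proof}

\subsection{A quantitative form of the condition}
Let $\Omega$ be admissible, $\Sigma'\subset\Omega$ compact and $L\ge1$. Let
\[
\mathcal K=\{(x,r,p,W):x\in\Sigma',\ |r|\le L,\ |p|\le L,\ -1\le W\le L\}.
\]
Choose $k$ such that $\tr\cR-k\nabla^2\chi(e,e)\ge1$ for all $j\in\mathcal K$ and all unit $e$. For $\delta>0$ put
\begin{equation}\label{eq:G}
G=F+\delta(\tr W-k\chi(x)).
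\end{equation}
For $\kappa>0$, $s\in\R$ and symmetric $D$, write $N=D+sP$ and
\begin{multline*}
\mathcal E_\kappa(s,D)=\hat G(s,D)-\hat G(0,0)-d\hat G_{(0,0)}(s,D)\\
+\tfrac{s^2}2\big(\inner{G_p}{R_ep}+\tr(G_W\cR)\big)+\tr\big(G_WN^*(W+D+\kappa)^{-1}N\big),
\end{multline*}
with $G_p$ and $G_W$ evaluated at $j$.

\begin{proposition}\label{prop:quant}
Suppose $F$ satisfies \eqref{C}. Then there are $\kappa\in(0,1)$, $\varepsilon\in(0,\kappa/2)$ and $c_0>0$ such that
\[
\mathcal E_\kappa(s,D)\ge c_0(s^2+|D|^2)
\]
whenever $j\in\mathcal K$, $W\ge-\varepsilon$, $W(e,e)\le0$, $-\varepsilon\le W+D\le L$ and $|s|\le\varepsilon$.
\end{proposition}
\begin{proof}
As $\varepsilon\to0$, the allowed pairs $(j,e)$ shrink to the compact set $\mathcal K_0$ on which $W\ge0$ and $We=0$. We shall use two elementary facts. First, if continuous functions on a compact set increase pointwise to a positive, possibly infinite, limit, then one of them is positive. Second, if $W'\ge0$, then $\tr(G_WN^*(W'+\kappa)^{-1}N)$ increases as $\kappa\downarrow0$. Since $G_W\ge\delta$, its limit is $+\infty$ unless the range of $N$ lies in that of $W'$.

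\emph{Step 1: small $D$.} The Taylor expansion of $2\mathcal E_\kappa$ at $(0,0)$ begins with the quadratic form
\[
\Q^\kappa_G(s,D)=\frac{d^2}{d\theta^2}\Big|_{\theta=0}\hat G(\theta s,\theta D)+s^2\big(\inner{G_p}{R_ep}+\tr(G_W\cR)\big)+2\tr\big(G_WN^*(W+\kappa)^{-1}N\big).
\]
Define $\Q_F^0$ in the same way. Condition \eqref{C} gives $\Q^0_F(s,D)\ge0$ when $W\geq0$, $\ker W=\R e$ and $N^*e=0$. This follows by scaling if $s\ne0$, and then by continuity if $s=0$. Apply this to $W+\theta(I-e\otimes e)$ and let $\theta\downarrow0$. We obtain $\Q^0_F\ge0$ on $\mathcal K_0$ whenever the range of $N$ lies in that of $W$. In that case
\[
\Q^0_G\ge\delta(s^2+2|N|^2/L)>0\qquad\text{for }(s,D)\ne0.
\]
Otherwise $\Q_G^\kappa\to+\infty$. So some $\Q_G^{\kappa_1}$ is positive on $\mathcal K_0\times\{s^2+|D|^2=1\}$. By Taylor's formula there are $c_1,\rho>0$ with $\mathcal E_{\kappa_1}\ge c_1(s^2+|D|^2)$ for $(j,e)$ near $\mathcal K_0$ and $|s|,|D|\le\rho$. The same holds for any $\kappa\le\kappa_1$ as long as $W+D+\kappa>0$.

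\emph{Step 2: an integrated inequality.} Fix $(j,e)\in\mathcal K_0$ and suppress $(x,r,p)$. We claim that
\begin{equation}\label{eq:inverse}
F(W')-F(W)\ge\tr\big(F_W(W)\,(W-WW'^{-1}W)\big)\qquad\text{for all }W'>0.
\end{equation}
By continuity we may assume $\ker W=\R e$. Let $\pi$ be the projection onto $e^\perp$, and for $\theta\in[0,1]$ let
\[
W_\theta=\big((1-\theta)W^{-1}+\theta\,\pi W'^{-1}\pi\big)^{-1}\ \text{ on }e^\perp,\qquad W_\theta e=0.
\]
Then $\ddot W_\theta=2\dot W_\theta W_\theta^{-1}\dot W_\theta$, so the second derivative of $F(W_\theta)$ is $\Q_F^0(0,\dot W_\theta)\ge0$, computed at $W_\theta$. Moreover $\dot W_0=W-WW'^{-1}W$, and the Schur complement formula gives $W_1=W'-W'e\otimes W'e/W'(e,e)\le W'$. Convexity in $\theta$ and ellipticity now give \eqref{eq:inverse}.

\emph{Step 3: large $D$.} Consider the compact set on which $(j,e)\in\mathcal K_0$, $s=0$, $|D|\ge\rho$ and $0\le W':=W+D\le L$. Here $N=D$. If the range of $D$ does not lie in that of $W'$, then $\mathcal E_\kappa\to+\infty$. If it does, then as $\kappa\downarrow0$,
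\[
W-W(W'+\kappa)^{-1}W=(D+\kappa)-(D+\kappa)(W'+\kappa)^{-1}(D+\kappa)\longrightarrow D-DW'^{-1}D.
\]
By \eqref{eq:inverse} applied to $W'+\kappa$, the contribution of $F$ to $\lim\mathcal E_\kappa$ is nonnegative. The rest of $G$ contributes $\delta\tr(DW'^{-1}D)>0$. So for some small $\kappa\le\kappa_1$, the function $\mathcal E_\kappa$ has a positive lower bound in a neighborhood of this compact set. Together with Step 1, this proves the proposition for small $\varepsilon$.
\end{proof}

\section{Concavity principles}\label{sec:proofs}

\subsection{The concave envelope}
Let $\Omega$ be admissible and let $u\in C^2(\Omega)$ satisfy \eqref{B}. Fix a compact neighborhood $\Sigma'\subset\Omega$ of $\Sigma$, and add a constant to $\chi$ so that $\chi\ge1$ on $\Sigma'$.

Let $u^*$ be the infimum of the concave functions on $\Omega$ lying above $u$. It is concave, hence continuous, and it equals $u$ outside $\Sigma$. Also $u^*\le\max_{\Sigma'}u$ on $\Sigma'$, because $\phi$ remains a concave majorant if it is replaced on $\Sigma'$ by $\min(\phi,\max_{\Sigma'}u)$. This subsection proves the following.

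\begin{proposition}\label{prop:envelope}
There is $L$, depending only on $\Sigma'$, the metric, $\chi$ and a bound for $\|u\|_{C^2(\Sigma')}$, with the following property. Let $F$ be an elliptic operator satisfying \eqref{C} with $F_r\ge0$ on $\mathcal K$, and let $h$ be concave on $\Omega$. If $u^*-u$ attains a positive maximum at $z$, then
\[
F\big(z,u^*(z),\nabla u(z),-\nabla^2u(z)\big)-h(z)\le\max_{\Sigma'}\,(F[u]-h).
\]
\end{proposition}

For $\sigma>0$ and an upper semicontinuous $w:\Sigma'\to\R$, define
\[
\mathcal Tw(z)=\max\big\{(1-t)w(\gamma(0))+tw(\gamma(1))-t(1-t)\ell^4-\sigma\big\}.
\]
The maximum is over $t\in[0,1]$ and geodesics $\gamma:[0,1]\to\Sigma'$ of length $\ell\in[0,1]$ with $\gamma(t)=z$. By compactness it is attained, and $\mathcal Tw$ is upper semicontinuous.

Let $w_\sigma$ be the infimum of all upper semicontinuous $w$ with $w\ge\max(u,\mathcal Tw)$. The function $u^*$ belongs to this class. Since $\mathcal T$ is monotone, so do $w_\sigma$ and $\max(u,\mathcal Tw_\sigma)$. Hence
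\[
u\le w_\sigma\le u^*,\qquad w_\sigma=\max(u,\mathcal Tw_\sigma).
\]

\begin{lemma}\label{lem:scheme}
As $\sigma\downarrow0$, the functions $w_\sigma$ increase pointwise to $u^*$. If $w_\sigma(z)>u(z)$, then $z\in\Sigma$, and every maximizer for $\mathcal Tw_\sigma(z)$ has $0<t<1$ and $0<\ell^4\le32\sigma$.
\end{lemma}
\begin{proof}
Monotonicity in $\sigma$ is clear. The limit $w_0$ satisfies
\[
w_0(\gamma(t))\ge(1-t)w_0(\gamma(0))+tw_0(\gamma(1))-t(1-t)\ell^4.
\]
So along a geodesic in $\Sigma'$ with arclength $s$, the function $w_0-\ell^2s^2$ is concave on intervals of length $\ell$, and therefore concave. Letting $\ell\to0$ shows that $w_0$ is concave. As $w_0=\phi$ on $\Sigma'\setminus\Sigma$, it extends to a concave majorant of $u$ on $\Omega$. Thus $w_0=u^*$.

Now let $w_\sigma(z)>u(z)$, so that $z\in\Sigma$ and $w_\sigma(z)=\mathcal Tw_\sigma(z)$. Since $\sigma>0$, a maximizer has $\ell>0$ and $0<t<1$. By symmetry assume $t\le1/2$. Put
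\[
d(\theta)=(1-\theta)w_\sigma(\gamma(0))+\theta w_\sigma(\gamma(1))-w_\sigma(\gamma(\theta)),\qquad a=\sigma+\ell^4/64.
\]
Applying $w_\sigma\ge\mathcal Tw_\sigma$ on subsegments of half the length gives
\[
d(\tfrac14),\,d(\tfrac34)\le\tfrac12d(\tfrac12)+a,\qquad d(\tfrac12)\le\tfrac12\big(d(\tfrac14)+d(\tfrac34)\big)+a.
\]
Hence $d(\frac12)\le4a$. Using the subsegment $[0,\frac12]$ once more,
\[
\sigma+\tfrac12t\ell^4\le d(t)\le2t\,d(\tfrac12)+\sigma+\tfrac18t\ell^4\le\sigma+8t\sigma+\tfrac14t\ell^4.\qedhere
\]
\end{proof}

A \emph{superjet} of $w$ is the jet $(z,\varphi,\nabla\varphi,-\nabla^2\varphi)$ of a $C^2$ function $\varphi$ touching $w$ locally from above at an interior point $z$ of $\Sigma'$. Let $\mathcal S$ be the set of superjets of $w_\sigma$. Call $j\in\mathcal S$ a \emph{contact jet} if $w_\sigma(z)=u(z)$. In that case $\varphi$ also touches $u$ from above, so
\begin{equation}\label{eq:contact}
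r=u(z),\qquad p=\nabla u(z),\qquad W\le-\nabla^2u(z).
\end{equation}
From now on $\sigma$ is small, and constants do not depend on it.

\begin{lemma}[Splitting]\label{lem:split}
Let $j=(z,r,p,W)\in\mathcal S$ be a non-contact jet. There are $e,\ell,m_i$ as in \S\ref{subsec:setup}, with $\ell^4\le32\sigma$, and jets $j_i=(x_i,r_i,p_i,W_i)\in\bar{\mathcal S}$ such that
\begin{gather}
W(e,e)\le0,\qquad r_i\ge r+s_i\inner pe+\sigma,\label{eq:zero}\\
|p_i-p|\le C(1+|p|)\ell|s_i|,\qquad\big|\E[p_i]-p-\tfrac q2R_ep\big|\le C(1+|p|)q\ell,\label{eq:first}
\end{gather}
and, for all $\xi,\zeta$,
\begin{equation}\label{eq:second}
W(\xi,\xi)\le\E[W_i(J_i,J_i)]+2q\inner{P\xi}\zeta-\tfrac q2\inner p{Y(\xi)}+C(1+|p|)q\ell(|\xi|^2+|\zeta|^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be a test function for $j$. Take a maximizer for $\mathcal Tw_\sigma(z)$, with direction $e$ at $z$, and put $m_1=t$ and $r_i=w_\sigma(x_i)$. Let $a(s)$ be the affine function with $a(s_i)=r_i$. The polynomial
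\[
a(s)-\ell^2(s-s_0)(s_1-s)-\sigma
\]
touches $\varphi(\exp_z(se))$ from below at $s=0$. So it equals $r+s\inner pe+\ell^2s^2$, and $-W(e,e)\ge2\ell^2$. Evaluating it at $s_i$ completes \eqref{eq:zero}.

For $(x_0',x_1')$ near $(x_0,x_1)$, let $z'$ be the point with parameter $t$ on the short geodesic joining them, and let
\[
\Phi(x_0',x_1')=\varphi(z')+m_0m_1\operatorname{dist}(x_0',x_1')^4.
\]
Then $\E[w_\sigma(x_i')]-\Phi$ has a local maximum at $(x_0,x_1)$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at $x_0$ and $x_1$. For any $\theta>0$ it gives $j_i\in\bar{\mathcal S}$ with
\[
\nabla\Phi=(m_0p_0,m_1p_1),\qquad-\operatorname{diag}(m_0W_0,m_1W_1)\le\nabla^2\Phi+\theta.
\]
On the curve $x_i'=c(\tau,s_i)$ we have $\Phi=\varphi(\exp_z(\tau\xi))+q\ell^2|e+\tau\zeta|^4$. Differentiating once and twice, and taking $\theta$ small enough, we obtain
\begin{align*}
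\E\inner{p_i}{J_i}&=\inner p\xi+4q\ell^2\inner e\zeta,\\
W(\xi,\xi)&\le\E\big[W_i(J_i,J_i)-\inner{p_i}{K(s_i)}\big]+13q\ell^2(|\xi|^2+|\zeta|^2).
\end{align*}
By \eqref{eq:Ai}, the first line gives $m_ip_i=m_iA_i^*p+O(q\ell)$. This yields the first estimate in \eqref{eq:first}, and the second follows on taking $\zeta=0$. Finally, replacing $p_i$ by $p$ in the second line costs at most $C(1+|p|)q\ell(|\xi|^2+|\zeta|^2)$. The expansion of $K$ and $\E[s_i]=0$ then give \eqref{eq:second}.
\end{proof}

We fix one such splitting for each non-contact jet.

\begin{lemma}[Maximum principle for jets]\label{lem:mp}
Let $\mathcal U$ be an open set of jets, and let $\Psi$ be continuous on $\mathcal U$ and bounded above on $\mathcal S\cap\mathcal U$. Suppose that every non-contact $j\in\mathcal S\cap\mathcal U$ has $j_0,j_1\in\mathcal U$ and $\Psi(j)\le\E[\Psi(j_i)]$. Then the supremum of $\Psi$ over $\mathcal S\cap\mathcal U$ equals its supremum over the contact jets in $\mathcal U$.
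\end{lemma}
\begin{proof}
For $\theta>0$, let $a$ be the supremum of $\Psi+\theta r$ over $\mathcal S\cap\mathcal U$. It is also the supremum over $\bar{\mathcal S}\cap\mathcal U$. By \eqref{eq:zero}, $\Psi+\theta r\le a-\theta\sigma$ at non-contact jets, so $a$ is the supremum over contact jets. As $r$ is bounded, we may let $\theta\to0$.
\end{proof}

\begin{lemma}\label{lem:bounds}
There is $L$, with the dependence stated in Proposition \ref{prop:envelope}, such that $|r|\le L-1$, $|p|\le L$ and $W\le L$ on $\bar{\mathcal S}$.
\end{lemma}
\begin{proof}
The bound on $r$ is already known. Suppose $\Lambda\ge1$ is a continuous function of jets such that, at every non-contact jet,
\begin{equation}\label{eq:harmonic}
\E\big[e^{-C\ell|s_i|}\Lambda(j_i)^{-1}\big]\le\Lambda(j)^{-1}.
\end{equation}
We have $\E[\chi(x_i)]\le\chi(z)-c_2q$ for some $c_2>0$, and $\E[\ell|s_i|]=2q$. For $0<\alpha<1/2$, H\"older's inequality gives
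\[
\E\big[\Lambda(j_i)^{-\alpha}\chi(x_i)^{1-\alpha}\big]\le\Lambda(j)^{-\alpha}\,\E\big[\chi(x_i)e^{2C\alpha\ell|s_i|}\big]^{1-\alpha}\le\Lambda(j)^{-\alpha}\big(\chi(z)-c_2q+C'\alpha q\big)^{1-\alpha}.
\]
So for a fixed small $\alpha$, Lemma \ref{lem:mp} applies to $\Psi=-\Lambda^{-\alpha}\chi^{1-\alpha}$. Thus $\Lambda$ is bounded on $\mathcal S$ in terms of its supremum over contact jets.

By \eqref{eq:first}, the function $\Lambda=1+|p|$ satisfies \eqref{eq:harmonic}. With \eqref{eq:contact}, this bounds $p$. Now \eqref{eq:second} and Lemma \ref{lem:JK} give, for some $C_1\ge1$,
\[
W(\xi,\xi)\le\E[W_i(J_i,J_i)]+C_1q(|\xi|^2+|\zeta|^2),\qquad\E|J_i|^2\ge(1-Cq)|\xi|^2+\tfrac q2|\zeta|^2.
\]
Therefore
\[
(W+2C_1)(\xi,\xi)\le\E[(W_i+2C_1)(J_i,J_i)]+Cq|\xi|^2.
\]
Let $\Lambda=2C_1+\max(\lambda_{\max}(W),0)$. If $W\le0$, then \eqref{eq:harmonic} is trivial. Otherwise let $\xi$ be a unit eigenvector for $\lambda_{\max}(W)$. For any numbers $\theta_i$ with $\E[\theta_i]=1$, \eqref{eq:Ai} allows us to take $J_i=\theta_iA_i^{-1}\xi$. Since $q\le\ell|s_i|$, we get
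\[
\Lambda(j)\le\E\big[\theta_i^2e^{C\ell|s_i|}\Lambda(j_i)\big].
\]
Minimizing over the $\theta_i$ gives \eqref{eq:harmonic}. With \eqref{eq:contact}, this bounds $W$ from above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
Take $L$ from Lemma \ref{lem:bounds}. Fix $\delta>0$, define $G$ by \eqref{eq:G}, and take $\kappa,\varepsilon,c_0$ from Proposition \ref{prop:quant}. Constants may now depend on $G$. We show that for small $\sigma$, Lemma \ref{lem:mp} applies to
\[
\mathcal U=\{W>-\varepsilon\},\qquad\Psi=G-h.
\]
Let $j\in\mathcal S\cap\mathcal U$ be a non-contact jet.

\emph{Step 1: $j_i\in\mathcal U$.} In \eqref{eq:second} take $|J_0|=1$ and $J_1=0$. By \eqref{eq:Ai}, $|\xi|^2\le m_0^2+Cq$ and $|\zeta|\le C/\ell$. Hence $m_0W_0(J_0,J_0)\ge-\varepsilon m_0^2-Cm_0m_1\ell$, so
\[
W_0\ge-(m_0\varepsilon+m_1C\ell)>-\varepsilon
\]
once $C\ell<\varepsilon$. The same holds for $W_1$. In particular, $j,j_0,j_1\in\mathcal K$.

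\emph{Step 2: a matrix inequality.} Put $D_i=W_i-W$, $N_i=D_i+s_iP$ and $v=\E[s_i^2+|D_i|^2]$. Insert the expansion of $J_i$ in \eqref{eq:second}. Since $\E[s_i^2|D_i|]\le\ell v$, we get
\begin{equation}\label{eq:expanded}
W(\xi,\xi)\le\E[W_i(\xi+s_i\zeta,\xi+s_i\zeta)]+2q\inner{P\xi}\zeta-\tfrac q2\cR(\xi,\xi)+C\ell(v|\xi|^2+q|\zeta|^2).
\end{equation}
Any two vectors $\zeta_0,\zeta_1$ can be written as $\zeta_i=\bar\zeta+s_i\zeta$, and then
\[
\E[\zeta_i]=\bar\zeta,\qquad\E[s_i\zeta_i]=q\zeta,\qquad\E|\zeta_i|^2=|\bar\zeta|^2+q|\zeta|^2.
\]
Apply \eqref{eq:expanded} with $\xi+\bar\zeta$ in place of $\xi$. The left side is at least $W(\xi,\xi)+2W(\xi,\bar\zeta)-\varepsilon|\bar\zeta|^2$. The new terms involving $P$ and $\cR$ are bounded by
\[
Cq|\bar\zeta|(|\zeta|+|\xi|+|\bar\zeta|)\le C\ell\big(q|\xi|^2+\E|\zeta_i|^2\big).
\]
Therefore
\[
0\le\E\Big[\big(D_i-\tfrac{s_i^2}2\cR\big)(\xi,\xi)+2\inner{N_i\xi}{\zeta_i}+(W_i+\varepsilon+C\ell)(\zeta_i,\zeta_i)\Big]+C\ell v|\xi|^2.
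\]
For small $\sigma$ we have $\varepsilon+C\ell\le\kappa$. The choice $\zeta_i=-(W_i+\kappa)^{-1}N_i\xi$ then yields
\[
X:=\E\Big[D_i-\tfrac{s_i^2}2\cR-N_i^*(W_i+\kappa)^{-1}N_i\Big]\ge-C\ell v.
\]

\emph{Step 3: the mean value inequality.} By $G_r\ge0$, \eqref{eq:zero} and \eqref{eq:first},
\[
G(j_i)\ge G(x_i,r+s_i\inner pe,p_i,W_i)\ge\hat G(s_i,D_i)+\inner{G_p(j)}{p_i-p}-C\ell(s_i^2+|D_i|^2).
\]
We average, and use \eqref{eq:first}, Proposition \ref{prop:quant} and Step 2:
\begin{align*}
\E[G(j_i)]&\ge\E\big[\hat G(s_i,D_i)+\tfrac{s_i^2}2\inner{G_p}{R_ep}\big]-C\ell v\\
&=G(j)+\E[\mathcal E_\kappa(s_i,D_i)]+\tr(G_WX)-C\ell v\ \ge\ G(j)+(c_0-C\ell)v.
\end{align*}
This is at least $G(j)$ for small $\sigma$. Also $\E[h(x_i)]\le h(z)$. So Lemma \ref{lem:mp}, \eqref{eq:contact} and ellipticity give
\begin{equation}\label{eq:Gbound}
G(j)-h(z)\le\max_{\Sigma'}\,(G[u]-h)\qquad\text{for all }j\in\mathcal S\text{ with }W>-\varepsilon.
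\end{equation}

\emph{Step 4: passage to the limit.} Suppose $u^*-\varphi$ has a strict local maximum at $z$. Since $w_\sigma\uparrow u^*$, the functions $w_\sigma-\varphi$ have local maxima at points $z_\sigma\to z$ with $w_\sigma(z_\sigma)\to u^*(z)$. So every superjet of $u^*$ is a limit of superjets of the $w_\sigma$. It therefore satisfies $|p|\le L$ and $W\le L$, and it satisfies \eqref{eq:Gbound} if $W>-\varepsilon$.

A continuous function on a Euclidean domain whose upper test functions have Hessians bounded below is locally semiconvex \cite{ALL,Ob}. Thus $u^*$ is semiconvex in local coordinates. At a point where $u^*$ is twice differentiable, its jet has $W\ge0$ and is a limit of superjets. Letting $\delta\to0$, we conclude that at every such point in the interior of $\Sigma'$,
\[
F[u^*]-h\le\max_{\Sigma'}\,(F[u]-h).
\]
Finally, let $z\in\Sigma$ be a maximum point of $u^*-u$. Alexandrov's theorem and Jensen's lemma \cite[Theorem A.2 and Lemma A.3]{CIL} give points of twice differentiability $z_k\to z$ with $\nabla(u^*-u)(z_k)\to0$ and $\nabla^2(u^*-u)(z_k)\le o(1)$. The proposition follows from the ellipticity and continuity of $F$.
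\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
(1) If $u$ is not concave, then $u^*-u$ has a positive maximum at some $z\in\Sigma$. Proposition \ref{prop:envelope} gives
\[
F(z,u^*(z),\nabla u(z),-\nabla^2u(z))\le h(z)=F[u](z).
\]
This contradicts strict monotonicity in $r$.

(2) Choose data at $x$ with $\Q_F<0$, and apply Lemma \ref{lem:meaning} with $\nabla^2\mu(x)$ a small positive multiple of the identity. On a small closed ball $\bar\Omega$, the resulting $\varphi$ has $\nabla^2\varphi(\xi,\xi)<0$ for all unit vectors $\xi$ except $\pm e\in T_x\M$. At these two vectors $\nabla^2\varphi$ vanishes and $\nabla^2(F[\varphi])$ is negative. By compactness, $F[\varphi]+\lambda\varphi$ has negative definite Hessian on $\bar\Omega$ for all large $\lambda$.

Take $\psi\in C_c^\infty(\Omega)$ with $\psi\le0$ and $\nabla^2\psi(e,e)>0$, and let $u=\varphi+\theta\psi$ with $\theta>0$. Then $u$ is not concave, and it satisfies \eqref{B} with $\phi=\varphi$. For small $\theta$, the function $F[u]+\lambda u$ is concave.

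Condition \eqref{eq:ALbdry} says that $\int\nabla^2u(\dot\gamma,\dot\gamma)<0$ along nonconstant segments starting on $\del\Omega$. This is clear for segments that miss $\operatorname{supp}\psi$. The other segments form a compact family on which the integral for $\varphi$ is negative, so it holds for them when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
Let $u^*(t)$ be the envelope of $u(t)=u(\cdot,t)$, and let $m(t)=\max(u^*(t)-u(t))$. One constant $L$ serves for all $t$. For small $\tau>0$ and $t\ge\tau$, put
\[
\tilde F=F+r/\tau,\qquad\tilde h=h(\cdot,t)+u^*(t-\tau)/\tau.
\]
Then $\tilde F$ satisfies \eqref{C}, $\tilde F_r\ge0$ on $\mathcal K$, and $\tilde h$ is concave. On $\Sigma'$ the equation gives
\[
\tilde F[u(t)]-\tilde h=-\frac{u^*(t-\tau)-u(t-\tau)}\tau+o(1)
\]
uniformly as $\tau\to0$. The right side lies between $-m(t-\tau)/\tau-o(1)$ and $o(1)$. Raising $r$ by $m(t)$ increases $\tilde F$ by at least $(1/\tau-C)m(t)$. So Proposition \ref{prop:envelope} gives
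\[
(1-C\tau)\,m(t)\le m(t-\tau)+o(\tau),
\]
an inequality which is trivial if $m(t)=0$. We iterate from $m(0)=0$ with $\tau=t/k$ and let $k\to\infty$. This shows $m(t)=0$.

If \eqref{C} fails, take $\varphi,\psi,\lambda$ as in the previous proof and let $u=(1+\lambda t)\varphi+t\theta\psi$. Then $\del_tu+F[u]=\lambda\varphi+\theta\psi+F[u]$ is concave for small $\theta$ and $t$. The function $u(t)$ satisfies \eqref{B}, and it is concave for $t=0$ but not for $t>0$.
\end{proof}

\section{Boundary conditions and examples}\label{sec:examples}

\subsection{Boundary conditions}
The usual transformations of a function with zero Dirichlet data satisfy \eqref{B}, as they do in $\R^n$ \cite{Kor}.

\begin{lemma}\label{lem:bdry}
Let $\bar\Omega$ be compact with smooth strictly convex boundary. Let $U\in C^2(\bar\Omega)$ be positive in $\Omega$, with $U=0$ and $\nabla U\ne0$ on $\del\Omega$. Then $u=\log U$ and $u=U^\alpha$, $0<\alpha<1$, satisfy \eqref{B}.
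\end{lemma}
\begin{proof}
The Hessian of $U$ is negative definite on $T\del\Omega$. So for large $k$, the function $\varrho=1-e^{-kU}$ is concave in a collar $\{\varrho<2a\}$. Write $u=g(\varrho)$. After decreasing $a$, the function $g$ is increasing and concave on $(0,2a)$.

Let $\tilde g$ equal $g$ on $(0,a_0]$ and follow the tangent line of $g$ at $a_0$ afterwards. For small $a_0$ we have $\tilde g(a)>\sup u$. Then $\phi=\min(\tilde g(\varrho),\sup u)$ is concave, lies above $u$, and equals $u$ where $\varrho\le a_0$.
\end{proof}

We turn to the boundary condition \eqref{eq:ALbdry}, for which we follow the two-point argument of \cite{LS,AL}. As in \cite{AL}, the function $f(\rho,\cdot)$ need only be defined on an invariant convex cone containing the nonnegative matrices.

\begin{proof}[Proof of Theorem \ref{thm:twopoint}]
Let $\mathfrak m(x,y)=\gamma_{x,y}(0)$. Suppose that the continuous function
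\[
Z(x,y)=u(\mathfrak m(x,y))-\tfrac12(u(x)+u(y))
\]
has a negative minimum at $(x,y)$. Write $\gamma=\gamma_{x,y}$, $z=\gamma(0)$ and $W=-\nabla^2u$. If $\gamma$ met $\del\Omega$, then \eqref{eq:ALbdry}, applied from a point of intersection towards the ends, would give $(u\circ\gamma)'(-1)>(u\circ\gamma)'(1)$. Shortening $\gamma$ symmetrically would then decrease $Z$. So $\gamma$ lies in $\Omega$.

By uniqueness of minimizing geodesics, $\operatorname{dist}(x,\cdot)$ is $C^1$ near $y$. An integral curve of its gradient prolongs $\gamma$ beyond $y$ as a minimizing curve. Hence $x$ and $y$ are not conjugate, and $\mathfrak m$ is smooth near $(x,y)$.

In both cases the sectional curvature is nonnegative. By Rauch's theorem, $|J|/\operatorname{dist}(y,\cdot)$ does not increase as we move away from $y$, for any Jacobi field $J$ vanishing at $y$. So all singular values of $2d_x\mathfrak m$ are at least $1$. The first order condition $\nabla u(x)=2(d_x\mathfrak m)^*\nabla u(z)$ and its analog at $y$ give
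\[
\rho:=|\nabla u(z)|\le\min(|\nabla u(x)|,|\nabla u(y)|).
\]
We claim that
\begin{equation}\label{eq:fmean}
f(\rho,W_z)\le\tfrac12\big(f(\rho,W_x)+f(\rho,W_y)\big).
\end{equation}
Granting this, \eqref{eq:AL} and \eqref{H} give
\[
b(z,u(z),\rho)\le\tfrac12\big(b(x,u(x),\rho)+b(y,u(y),\rho)\big)\le b\big(z,\tfrac12(u(x)+u(y)),\rho\big).
\]
Hence $Z(x,y)\ge0$, a contradiction. So $u$ is midpoint concave, and therefore concave.

In case (1), use normal coordinates at $x,y,z$, identified by parallel transport along $\gamma$. The geodesic reflection at $z$ is an isometry near $\gamma$, so $\mathfrak m(-\eta,-\xi)=-\mathfrak m(\xi,\eta)$. The quadratic part of $\mathfrak m$ therefore vanishes on the vectors $(\xi,\pm\xi)$; this is the key identity of \cite{AL}. The linear part is $\frac12V^{-1}(\xi+\eta)$, where $V=\cos(|\dot\gamma|\sqrt{R_e})$ and $e=\dot\gamma/|\dot\gamma|$. The absence of conjugate points gives $0<V\le I$.

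Let $\bar W=\frac12(W_x+W_y)$. The second variations of $Z$ in the directions $(\xi,-\xi)$ and $(V\xi,V\xi)$ give $\bar W\ge0$ and $W_z\le V\bar WV$. The matrix $V\bar WV$ has the same eigenvalues as $\bar W^{1/2}V^2\bar W^{1/2}\le\bar W$. So $f(\rho,W_z)\le f(\rho,\bar W)$, and \eqref{eq:fmean} follows by convexity.

In case (2), $\M$ is a quotient of a Lie group with a bi-invariant metric. Then $\Delta=\sum_aX_a^2$, where the $X_a$ are the Killing fields generated by an orthonormal basis of the Lie algebra. Move $x$ and $y$ by the flow of $X_a$, which moves $z$ by the same flow. Summing the second variations of $Z$ over $a$ gives $\Delta u(z)\ge\frac12(\Delta u(x)+\Delta u(y))$, which is \eqref{eq:fmean}.
\end{proof}

\subsection{Semilinear equations}

\begin{proof}[Proof of Theorem \ref{thm:semilinear}]
By the contracted second Bianchi identity,
\[
\omega(p):=\sum_i\inner p{Y(e_i)}=2(\nabla_e\Ric)(e,p)-(\nabla_p\Ric)(e,e).
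\]
For the operator $\tr W$ we therefore have
\[
\Q_{\tr}=2\tr(WR_e)+\omega(p)+2\tr(N^*W^{-1}N).
\]
The identity in \eqref{eq:Theta} reads $\omega(p)=-4\inner P\Theta$ in the Hilbert--Schmidt inner product. Also $\inner P\Theta=\inner N\Theta$, because $N-P$ is symmetric.

Assume (2). Then
\[
\Q_{\tr}=2\tr\big(W(R_e-\Theta\Theta^*)\big)+2\big|W^{-1/2}N-W^{1/2}\Theta\big|^2\ge0.
\]
Since $R_e\ge0$, the term $-b(x,r,|p|)$ contributes nonnegatively to $\Q$, as in Remark \ref{rmk:AL}. Theorem \ref{thm:elliptic}(1) gives (1).

If $\Q_{\tr}$ is negative somewhere, Theorem \ref{thm:elliptic}(2) gives a counterexample with $b=h(x)-\lambda r$, which also satisfies \eqref{eq:ALbdry}. It remains to show that $\Q_{\tr}\ge0$ implies (2).

Taking $p=0$ and $S=0$ gives $R_e\ge0$. For $N$ with range in $e^\perp$, let
\[
\beta(N)=\inf\big\{2\tr(WR_e)+2\tr(N^*W^{-1}N):W\ge0,\ \ker W=\R e\big\}.
\]
The expression in braces is nonnegative, jointly convex and homogeneous of degree one in $(W,N)$. Hence $\beta$ is sublinear.

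On the linear space of pairs $(p,N)$ with $N-P$ symmetric, we have $-\omega(p)\le\beta(N)$. By the Hahn--Banach theorem, this functional extends to all pairs $(p,N)$ and remains dominated by $\beta(N)$. The extension cannot depend on $p$, so it equals $4\inner N{\Theta_0}$ for some $\Theta_0$ with range in $e^\perp$. It vanishes when $p=0$ and $N$ is symmetric, so $\pi\Theta_0\pi$ is skew, where $\pi$ is the projection onto $e^\perp$. Hence $\Theta_0=\pi\Theta$ for a skew $\Theta$. Every $p$ occurs in some pair of the original space, so $\omega(p)=-4\inner P\Theta$ for all $p$.

Finally, take $N=W\Theta$ in $4\inner N\Theta\le\beta(N)$. This gives $\tr(W\Theta\Theta^*)\le\tr(WR_e)$ for all $W\geq 0$ with kernel $\R e$, which is the inequality in \eqref{eq:Theta}.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For (1), take $\Theta=0$.

For (2), the inequality in \eqref{eq:Theta} gives $R_e\ge0$. Taking $p=e$ gives $(\nabla_e\Ric)(e,e)=4\inner{R_e}\Theta=0$. Polarizing and tracing yields $d\,\mathrm{scal}+2\operatorname{div}\Ric=0$, so $d\,\mathrm{scal}=0$.

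For (3), let $V$ be the unit Hopf field and $\beta=4(1-\tau^2)$. With a suitable orientation, the standard formulas for the Berger metric are
\[
\nabla_XV=\tau X\times V,\qquad\inner{R(X_1,X_2)X_3}{X_4}=\inner{\mathsf A(X_1\times X_2)}{X_4\times X_3},\qquad\mathsf A=\tau^2I+\beta\,V\otimes V,
\]
and $\Ric=(\tr\mathsf A)I-\mathsf A$. Write $V=ce+sa$ with $a\perp e$ a unit vector and $c^2+s^2=1$. Put $\nu=e\times a$ and $k=\tau^2+\beta s^2$. Then $R_e=\operatorname{diag}(\tau^2,k)$ in the basis $(a,\nu)$. For $\Theta=\vartheta\times\cdot$ we compute
\[
\omega(p)=-4\beta\tau cs\inner\nu p,\qquad\sum_iR(e,e_i)\Theta e_i=\mathsf A\vartheta\times e.
\]
The identity in \eqref{eq:Theta} thus forces $\vartheta=\vartheta_1e+\vartheta_2a$, and \eqref{eq:Theta} becomes
\[
\beta cs\,\vartheta_1+k\vartheta_2=\beta\tau cs,\qquad\vartheta_1^2\le\tau^2,\qquad\vartheta_1^2+\vartheta_2^2\le k.
\]
If $\tau\le1$, then $(\vartheta_1,\vartheta_2)=(\tau,0)$ is a solution.

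If $\tau>1$, then $k\le\tau^2$, so the middle constraint is redundant. The line meets the disc if and only if $k\ge0$ and $k(\beta^2c^2s^2+k^2)\ge\beta^2\tau^2c^2s^2$. This is equivalent to $k^3\ge|\beta|^3c^2s^4$, that is,
\[
\tau^2\ge|\beta|\big(s^2+(c^2s^4)^{1/3}\big).
\]
By the inequality of arithmetic and geometric means, $(c^2s^4)^{1/3}\le\frac13(4c^2+s^2)$, with equality when $s^2=8c^2$. So the maximum of the bracket is $4/3$. The condition is therefore $\tau^2\ge\frac{16}3(\tau^2-1)$, or $\tau^2\le16/13$.
\end{proof}

At $\tau^2=16/13$ the sectional curvatures of $\Sph^3_\tau$ fill $[\tau^2/4,\tau^2]$. So for stretched fibers, the principle holds exactly as long as the metric is quarter-pinched. By Theorem \ref{thm:parabolic}, the criterion \eqref{eq:Theta} also governs the heat equation with a concave source.

Finally, \eqref{C} shows that curvature restricts the nonlinearity in a way that has no Euclidean counterpart. Let $F=f(\tr W)$ and suppose $\Ric(e,e)\ne0$. Taking $p=\rho e$ and $S=\rho R_e$ gives $N=0$ and
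\[
\Q_F=f''(\tr W)\Ric(e,e)^2\rho^2+O(\rho)\qquad\text{as }\rho\to\infty.
\]
So \eqref{C} forces $f$ to be convex on $[0,\infty)$. In $\R^n$, by contrast, \eqref{C} holds when $f(t)=\log(1+t)$ for $t\ge0$, because $(\tr S)^2\le\tr W\,\tr(SW^{-1}S)$. Thus the convexity of $f$ in \eqref{H} cannot be relaxed to the inverse convexity of \cite{ALL}, even on the round sphere.

\end{document}
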